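\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bool}{\mathbf{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Depth}{\mathrm{Depth}}
\newcommand{\Length}{\mathrm{Length}}
\newcommand{\qedref}[1]{\hfill$\square_{\ref{#1}}$\par\medskip}

\title{Depth$^+$, Length$^+$ and step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be infinite, $\lambda>\cf(\lambda)=\kappa^+$ and $\lambda^\kappa=\lambda$. We describe a Boolean algebra $\bA$ of step functions such that $\Depth^+(\bA)=\lambda$ and $\Depth^+(\bA^\kappa/D)=\lambda^+$ for every uniform ultrafilter $D$ on $\kappa$, and likewise for $\Length^+$. For suitable $D$, the construction covers every cofinality in $[\kappa^+,2^\kappa]$. This gives a short ZFC proof, by counting, of a theorem of Garti and Shelah.
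\end{abstract}

\maketitle

\section{Introduction}

Two of the cardinal invariants studied in Monk's book \cite{Monk} measure the size of chains, that is, of linearly ordered subsets of a Boolean algebra. $\Length$ is the supremum of the sizes of all chains, and $\Depth$ is the supremum of the sizes of the well ordered ones. We work with their strict versions, which also record whether the supremum is attained.

\begin{definition}
\label{defplus} The strict invariants. \newline
For a Boolean algebra $\bool$, put:
\begin{enumerate}
\item[$(\aleph)$] $\Depth^+(\bool)=\sup\{|C|^+: C\subseteq\bool \text{ is a well ordered chain}\}$.
\item[$(\beth)$] $\Length^+(\bool)=\sup\{|C|^+: C\subseteq\bool \text{ is a chain}\}$.
\end{enumerate}
\end{definition}

Thus $\Depth^+(\bool)\leq\Length^+(\bool)\leq|\bool|^+$.

Monk asked for ZFC examples in which the $\Depth$, or the $\Length$, of an ultraproduct exceeds the ultraproduct of its values on the factors (Problems 12 and 22 of \cite{Monk}). For $\Length$ there are such examples in \cite{Sh620} and \cite{GSlength}. The main theorem of Garti and Shelah in \cite[Theorem 2.4]{GS} addresses the parallel question for $\Depth^+$. It concerns a singular cardinal $\lambda$ of cofinality $\partial\in[\kappa^+,2^\kappa]$ and a uniform ultrafilter $D$ on $\kappa$ for which ${}^\kappa\kappa/D$ has an increasing sequence of length $\partial$. The conclusion is that an ultraproduct modulo $D$ may have an increasing sequence of length $\lambda$ although no factor has one. The desired inequality follows when $\lambda^\kappa=\lambda$. (This assumption on $\lambda$ is stated in the abstract and in Remark 2.7 of \cite{GS}.)

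The argument in \cite{GS} uses algebras given by generators and relations. To bound their chains it develops a Delta-system lemma for singular cardinals, makes the Boolean terms in a chain uniform, and builds an automorphism of a finite subalgebra through five cases and Sikorski's theorem. We use a different algebra, the same for all the factors, whose chains can be counted directly. None of these tools is then needed. The change of algebra also repairs a step in \cite{GS}, as explained in Remark \ref{remold}. For $\Length^+$ it yields the strict inequality even without $\lambda^\kappa=\lambda$.

The ingredients are classical. The algebra of Lemma \ref{lemblocks} is a weak product of interval algebras, the standard example of unattained depth. The algebra of Lemma \ref{lemsteps} is its free product with one more interval algebra. For chains in such products, including the device of concatenating chains of one free factor along a chain of the other, see McKenzie and Monk \cite{MM} and \cite{Monk}. Magidor and Shelah \cite[Remark 1.8]{MS} mention sums of this kind in connection with the opposite inequality for ultraproducts. From \cite{GS} we keep the idea of cutting $\lambda$ into blocks and ordering the blocks, at each coordinate, by means of a $<_D$-increasing sequence of functions. Our contribution is the observation that these ingredients suffice. Everything we need about them is proved below.

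We write ${}^\kappa X$ for the set of functions from $\kappa$ into $X$, and $\kappa$ is always an infinite cardinal. Increasing means strictly increasing, and an interval is a set of ordinals of the form $[\alpha,\beta)$. If $D$ is an ultrafilter on $\kappa$, then $f<_Dg$ means $\{i<\kappa:f(i)<g(i)\}\in D$. We call $D$ uniform if all its members have size $\kappa$. We call it regular if there are finite sets $s_i\subseteq\kappa$ with $\{i<\kappa:\eta\in s_i\}\in D$ for each $\eta<\kappa$; this implies uniformity.

The following well known fact (see \cite[Theorem 1.5]{GS}) serves only to show that the hypothesis of the main theorem can be met. We recall the standard arguments.

\begin{theorem}
\label{thmfunctions} Increasing sequences of functions.
\begin{enumerate}
\item[$(a)$] If $D$ is a uniform ultrafilter on $\kappa$, then ${}^\kappa\kappa$ contains a $<_D$-increasing sequence of length $\kappa^+$.
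\item[$(b)$] If $\partial\leq2^\kappa$, then ${}^\kappa\omega$ contains a $<_D$-increasing sequence of length $\partial$ for some regular ultrafilter $D$ on $\kappa$.
\end{enumerate}
\end{theorem}

\par\noindent\emph{Proof}.\newline
$(a)$ For $i<\kappa$ let $\rho_i\leq\kappa$ be the least infinite regular cardinal above $i$. By recursion on $\varepsilon<\kappa^+$, choose an injection $e:\varepsilon\to\kappa$ and put $f_\varepsilon(i)=\sup\{f_\zeta(i)+1:\zeta<\varepsilon,\ e(\zeta)<i\}<\rho_i$. If $\zeta<\varepsilon$ then $f_\zeta(i)<f_\varepsilon(i)$ for all $i>e(\zeta)$, so $f_\zeta<_Df_\varepsilon$.

$(b)$ Identify the index set $\kappa$ with the set of pairs $(s,t)$, where $s\subseteq\kappa$ is finite and $t:\mathcal{P}(s)\to\omega$. Choose distinct sets $X_\varepsilon\subseteq\kappa$ for $\varepsilon<\partial$, and put $f_\varepsilon(s,t)=t(X_\varepsilon\cap s)$. Consider the conditions $\eta\in s$, for $\eta<\kappa$, and $f_\zeta(s,t)<f_\varepsilon(s,t)$, for $\zeta<\varepsilon<\partial$. To satisfy finitely many of them, let $s$ contain the relevant $\eta$ and separate the relevant $X_\varepsilon$, and then choose $t$. So some ultrafilter $D$ contains all the sets defined by these conditions, and it is as required.
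\qedref{thmfunctions}

\section{Ultrapowers of Boolean algebras}

Throughout this section $\lambda>\cf(\lambda)=\partial>\aleph_0$. Fix a continuous increasing sequence of cardinals $\langle\theta_\varepsilon:\varepsilon<\partial\rangle$ with limit $\lambda$, where $\theta_0=0$ and $\theta_1>\partial$. The \emph{blocks} $I_\varepsilon=[\theta_\varepsilon,\theta_{\varepsilon+1})$ partition $\lambda$, and $I_\varepsilon$ has order type $\theta_{\varepsilon+1}$.

Call a subset of $\lambda$ \emph{small} if it is a finite union of intervals and meets only finitely many blocks. Small sets are closed under finite unions and differences. Hence the small sets and their complements form a subalgebra $\bW$ of $\mathcal{P}(\lambda)$, of size $\lambda$.

\begin{lemma}
\label{lemblocks} The block lemma. \newline
Every chain in $\bW$ has size less than $\lambda$.
\end{lemma}

\par\noindent\emph{Proof}.\newline
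The complements of the non-small members of a chain form a chain of small sets. So it is enough to consider a chain $C$ of small sets. The finite sets $\{\varepsilon:w\cap I_\varepsilon\neq\emptyset\}$, for $w\in C$, are linearly ordered by inclusion, so there is at most one of each size. Their union is therefore countable, and hence contained in some $\zeta<\partial$. Now every member of $C$ is a finite union of subintervals of $\theta_\zeta$, so $|C|\leq\theta_\zeta+\aleph_0<\lambda$.
\qedref{lemblocks}

Let $\gamma>0$ be an ordinal. We call $a:\gamma\to\bW$ a \emph{step function} if $\gamma$ can be partitioned into finitely many intervals, on each of which $a$ is constant. The step functions form a Boolean algebra under the pointwise operations.

\begin{lemma}
\label{lemsteps} The step function lemma. \newline
If $0<\gamma<\partial$, then the algebra $\bA$ of step functions from $\gamma$ into $\bW$ has size $\lambda$, and every chain in $\bA$ has size less than $\lambda$.
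\end{lemma}

\par\noindent\emph{Proof}.\newline
A step function is determined by finitely many endpoints and finitely many values. So for $V\subseteq\bW$, at most $|\gamma|+|V|+\aleph_0$ step functions take all their values in $V$. In particular $|\bA|\leq\lambda$, and the constant functions give equality.

Let $C\subseteq\bA$ be a chain. For each $j<\gamma$ the set $\{a(j):a\in C\}$ is a chain in $\bW$, so its size is less than $\lambda$ by Lemma \ref{lemblocks}. Since $\gamma<\cf(\lambda)$, the union $V$ of these sets also has size less than $\lambda$. Hence $|C|\leq|\gamma|+|V|+\aleph_0<\lambda$.
\qedref{lemsteps}

Theorem 2.4 of \cite{GS} is the case $\gamma=\kappa$ of the next statement. Sequences in $\prod_{i<\kappa}\gamma_i/D$ with $\gamma_i<\kappa^+$, which are also considered there, are covered by $\gamma=\sup_{i<\kappa}\gamma_i$.

\begin{theorem}
\label{mt} The main theorem. \newline
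Let $\lambda>\cf(\lambda)=\partial>\kappa$ and let $D$ be an ultrafilter on $\kappa$. Suppose that for some ordinal $\gamma<\partial$ there is a $<_D$-increasing sequence $\langle f_\varepsilon:\varepsilon<\partial\rangle$ in ${}^\kappa\gamma$. \newline
Then there is a Boolean algebra $\bA$ of size $\lambda$ such that, letting $\bool_i=\bA$ for $i<\kappa$ and $\bool=\prod_{i<\kappa}\bool_i/D$:
\begin{enumerate}
\item[$(\aleph)$] $\Depth^+(\bool_i)=\Length^+(\bool_i)=\lambda$ for all $i<\kappa$.
\item[$(\beth)$] $\Depth^+(\bool)\geq\lambda^+$.
\end{enumerate}
If $\lambda^\kappa=\lambda$, it follows that
$$
\Big|\prod_{i<\kappa}\Depth^+(\bool_i)/D\Big|=\lambda<\lambda^+=\Depth^+(\bool).
$$
\end{theorem}

Think of $\gamma$ as a sequence of levels. Each block gives a chain in $\bW$, and in $\bA$ we may place this chain on any level. At coordinate $i$ we place the chain of $I_\varepsilon$ on level $f_\varepsilon(i)$. Modulo $D$ the blocks then lie one above the other.

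\medskip

\par\noindent\emph{Proof}.\newline
Let $\bA$ be the algebra of Lemma \ref{lemsteps}. For $j<\gamma$, $\varepsilon<\partial$ and $\alpha\in I_\varepsilon$, define $x_{j,\alpha}\in\bA$ by
$$
x_{j,\alpha}(m)=
\begin{cases}
1_{\bW} & \text{if } m<j,\\
[\theta_\varepsilon,\alpha+1) & \text{if } m=j,\\
0_{\bW} & \text{if } m>j.
\end{cases}
$$
These elements have two properties:
\begin{enumerate}
\item[$(a)$] If $\alpha<\beta$ lie in the same block, then $x_{j,\alpha}<x_{j,\beta}$.
\item[$(b)$] If $j<k<\gamma$, then $x_{j,\alpha}<x_{k,\beta}$ for all $\alpha,\beta<\lambda$.
\end{enumerate}
Part $(a)$ is immediate. For $(b)$, note that $x_{k,\beta}$ equals $1_{\bW}$ below $k$, that $x_{j,\alpha}$ equals $0_{\bW}$ from $k$ on, and that $x_{k,\beta}(k)\neq0_{\bW}$.

By $(a)$, the algebra $\bA$ has a well ordered chain of size $\theta_{\varepsilon+1}$ for each $\varepsilon<\partial$. By Lemma \ref{lemsteps} it has no chain of size $\lambda$. This proves $(\aleph)$.

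For $\varepsilon<\partial$ and $\alpha\in I_\varepsilon$ put
$$
y_\alpha=\langle x_{f_\varepsilon(i),\alpha}:i<\kappa\rangle/D\in\bool.
$$
Let $\alpha<\beta<\lambda$, say $\alpha\in I_\zeta$ and $\beta\in I_\varepsilon$. If $\zeta=\varepsilon$, then $(a)$ applies at every coordinate. If $\zeta<\varepsilon$, then $(b)$ applies on the set $\{i<\kappa:f_\zeta(i)<f_\varepsilon(i)\}\in D$. In both cases $y_\alpha<y_\beta$, which proves $(\beth)$.

Finally, if $\lambda^\kappa=\lambda$ then $|\bool|=|{}^\kappa\lambda/D|=\lambda$. So $\Depth^+(\bool)\leq\lambda^+$, and the last assertion follows from $(\aleph)$ and $(\beth)$.
\qedref{mt}

Since $\Depth^+\leq\Length^+$, the theorem already gives the gap for $\Length^+$ when $\lambda^\kappa=\lambda$. If we let $\alpha$ vary with the coordinate, this assumption can be dropped. Together with Theorem \ref{thmfunctions}, the following includes \cite[Corollary 2.6]{GS}.

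\begin{corollary}
\label{corlength} The value of $\Length^+$. \newline
For the algebras constructed in Theorem \ref{mt}, and $\mu=|{}^\kappa\lambda/D|$, we have
$$
\Big|\prod_{i<\kappa}\Length^+(\bool_i)/D\Big|=\mu<\mu^+=\Length^+(\bool).
$$
\end{corollary}

\par\noindent\emph{Proof}.\newline
The first equality follows from $(\aleph)$. As $|\bool|=\mu$, it remains to find a chain of size at least $\mu$ in $\bool$. For $\varepsilon<\partial$ and $h\in{}^\kappa I_\varepsilon$ let
$$
y_{\varepsilon,h}=\langle x_{f_\varepsilon(i),h(i)}:i<\kappa\rangle/D.
$$
This element depends only on $\varepsilon$ and $h/D$. By $(a)$ and $(b)$ we have $y_{\zeta,g}<y_{\varepsilon,h}$ whenever $\zeta<\varepsilon$, or $\zeta=\varepsilon$ and $g<_Dh$. So these elements form a chain of size $\sum_{\varepsilon<\partial}|{}^\kappa\theta_{\varepsilon+1}/D|$. This sum is at least $\mu$, because $\kappa<\cf(\lambda)$ and so every function from $\kappa$ into $\lambda$ is bounded.
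\qedref{corlength}

We end with the reason for replacing the original algebras. Nothing above depends on it.

\begin{remark}
\label{remold}
The factors defined in the arXiv version of \cite{GS} do contain increasing sequences of length $\lambda$, contrary to Claim 2.5 there. To see this, fix $i<\kappa$. For $\alpha\in I_\zeta$ and $\beta\in I_\varepsilon$, write $\alpha\preceq\beta$ if $\alpha\leq\beta$ and either $\zeta=\varepsilon$ or $f_\zeta(i)<f_\varepsilon(i)$. This is a partial order. The $i$th factor in \cite{GS} is generated by elements $z_\alpha$, $\alpha<\lambda$, subject only to $z_\alpha\leq z_\beta$ for $\alpha\preceq\beta$.

Since $\gamma<\partial=\cf(\partial)$, there are $\eta<\partial$ and an unbounded set $S\subseteq\partial\setminus\{\eta\}$ such that $f_\varepsilon(i)=f_\eta(i)$ for all $\varepsilon\in S$. Put $c_\varepsilon=z_{\theta_\eta+\varepsilon}$ for $\varepsilon<\partial$, and
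$$
b_\alpha=c_\varepsilon\vee(c_{\varepsilon+1}\wedge z_\alpha)\qquad(\varepsilon\in S,\ \alpha\in I_\varepsilon).
$$
This sequence has length $\lambda$. It is non-decreasing, since it is so on each block and $c_\varepsilon\leq b_\alpha\leq c_{\varepsilon+1}$. Given $\varepsilon\in S$ and $\beta\in I_\varepsilon$, send $z_\delta$ to $1$ if $\beta\preceq\delta$ or $\theta_\eta+\varepsilon+1\preceq\delta$, and to $0$ otherwise. This respects the relations, so it defines a homomorphism. No member of $I_\eta$ is $\preceq$-comparable with a member of $I_\varepsilon$, so the homomorphism sends $b_\beta$ to $1$, and sends $c_\varepsilon$ and all earlier $b_\alpha$ to $0$. Hence the sequence is increasing.

The step affected is Case 2 in the proof of that claim. Two distinct generators which occupy the same place in their Boolean terms may come from one block, as the $c_\varepsilon$ do, and are then comparable. By Theorem \ref{mt}, the main result of \cite{GS} stands.
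\end{remark}

\end{document}
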